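# Randomly Crosslinked Macromolecules that Cannot Cross: Topological Rigidity and the Exact Order Parameter of the Dense Amorphous Solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crosslinking fixes the topology of a macromolecular network as well as its connectivity. The theory of Goldbart, Castillo and Zippelius quenches only the connectivity, and gives the distribution of localisation lengths only near the vulcanisation transition. We remove both restrictions for a three-dimensional bead–spring version of their model, with excluded volume, in the limit of high density.

We first prove a rigidity theorem: two equilibrium configurations with the same winding and linking numbers coincide, up to one translation, on almost all of the core of the network. We then show that dangling trees remain free. The squared localisation length of a monomer is therefore its contour distance from the core, and the order parameter follows in closed form at every crosslink density. The gel fraction is unchanged, but the universal scaling function is replaced by $2\theta^{-2}e^{-2/\theta}$, and the scaled order parameter becomes a Lorentzian. No replica limit, saddle-point hypothesis or tube ansatz is used.

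> *Eine Hauptaufgabe aus dem Grenzgebiet der Geometria Situs und der Geometria Magnitudinis wird die sein, die Umschlingungen zweier geschlossener oder unendlicher Linien zu zählen.*
> — C. F. Gauss (1833)

## I. Introduction and overview

The purpose of this article is to determine the equilibrium state of randomly crosslinked macromolecules that cannot pass through one another.

Our starting point is the theory of Goldbart, Castillo and Zippelius [1], which builds on that of Deam and Edwards [2]. When the crosslink parameter $\mu^2$ exceeds one, a fraction $q>0$ of the monomers is localised, where

$$1-q=e^{-\mu^2q}.\tag{1.1}$$

For $\mu^2=1+\epsilon/3$ with $\epsilon$ small, the localisation lengths $\xi$ obey a scaling law. The variable $\theta=2/\epsilon\xi^2$ has a density $\pi$ satisfying

$$\frac{\theta^2}{2}\pi'(\theta)=(1-\theta)\pi(\theta)-\int_0^\theta\pi(\theta')\pi(\theta-\theta')\,d\theta'.\tag{1.2}$$

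Reference [1] names two shortcomings of this result. It does not reach high crosslink densities, and it ignores the interlocking of closed loops. The authors describe the ensemble that would include interlocking, but know of no way to treat it.

Later work established the universality of (1.2) within Landau theory [3] and the local stability of its solution [4]. Self-consistency equations were obtained for bonded particles at all bond densities [5]. Critical fluctuations [6], and Goldstone fluctuations and spatial heterogeneity [7], have also been analysed. All of this work leaves the topology annealed. Possible consequences of quenching it were discussed in [8].

Entanglements have been treated separately, by postulating a confining tube [9], by approximate or numerical use of Gauss linking numbers [2,10], and by counting trapped entanglements [11]. The expectation that they constrain network strands but eventually release dangling ends is old [11,12]. To our knowledge, however, the order parameter has not been derived from an ensemble with the actual topological constraints.

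We give such a derivation in the dense limit, $N\to\infty$ at fixed volume and chain length. This is a limit in which the prefactor of the effective hamiltonian of [1] diverges, and so is the natural setting for mean-field theory.

Our strategy is to use the short cycles of the network as measuring devices. Linear combinations of linking numbers with these cycles measure the circulation of any plane wave around any other cycle. Locally the network is a tree, and on that tree the circulations determine the position of every strand. The Markov property of Gaussian chains then forces two configurations with the same invariants to differ by a translation.

Section II defines the model, and Sec. III defines the order parameter and states the results. Sections IV and V prove rigidity. Section VI computes the order parameter, and Sec. VII discusses the scope of the results. Technical steps are given in five appendices.

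## II. Model of the macromolecular system

### A. Beads, bonds and crosslinks

Wiener paths intersect in three dimensions, so topology requires a short-distance cutoff. We take $N$ chains of $m\ge1$ beads each, in a periodic cube of volume $V$. Any two beads on different chains may be joined by one crosslink. The chain bonds and the $M$ crosslinks are the edges of a graph $G$.

A configuration $X$ gives each bead $a$ a position $x_a$. It gives each oriented edge $e=(e^-,e^+)$ a vector $u_e\in\mathbb R^3$, equal to $x_{e^+}-x_{e^-}$ modulo periods. The edge occupies the straight segment $X_e=(x_{e^-},u_e)$.

Let $\phi$ be the centred gaussian density with variance $1/m$ per component, and let $\bar\phi$ be its periodisation. These are the units of [1]. The joint law of graph and configuration is

$$\mathbb P(G,dX)\propto p^M e^{-U(X)}\prod_e\phi(u_e)\prod_a dx_a,\qquad p=\frac{\mu^2V}{Nm^2},\tag{2.1}$$

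with excluded-volume energy

$$U(X)=\frac{wV}{2Nm^2}\sum_{a,a'}\bar\phi(x_a-x_{a'}).\tag{2.2}$$

The parameter $\lambda^2$ of [1] is $wV/N$. We assume $w\ge\mu^2$, which is the condition found there for stability against collapse, with equality allowed.

Throughout, $N\to\infty$ with $V,m,\mu^2,w$ fixed. Constants $C$ do not depend on $N$. The gel fraction $q$ is the largest root of (1.1).

### B. Topology as a quenched random variable

Almost every configuration embeds $G$ in the container. A *sector* is a connected component of the set of embeddings. It consists of all configurations reachable from a given one without any crossing of edges.

We weight each pair (graph, sector) by $p^M$ times the partition function of that sector, as proposed in Sec. II E of [1]. Equivalently, we draw $(G,X)$ from (2.1) and regard $X$ as the configuration at the instant of crosslinking. A thermal configuration $Y$ is then drawn from the Boltzmann weight restricted to the sector of $X$.

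By construction, $(G,Y)$ also has the law (2.1). This is the symmetry of the Deam–Edwards distribution, and the analogue of Nishimori's identity [13].

We use two kinds of invariant.

- The *winding vector* of a cycle $\mathcal C$ is $\sum_{e\in\mathcal C}u_e$. It lies in the period lattice, so it is constant in a sector.
- If this vector vanishes, $\mathcal C$ lifts to a closed polygon, which bounds the cone over one of its vertices. The *linking number* of $\mathcal C$ with a disjoint cycle is the signed number of times that cycle crosses the cone. It is constant in a sector, because an intersection number cannot change while the cycle avoids the boundary of the surface.

### C. Architecture of the network

The *core* $H$ is what remains of $G$ after beads of degree at most one are repeatedly removed. The other beads form dangling trees and free trees.

Let $\mathbb P_0$ be the following ideal law. The chains are independent, gaussian and uniformly placed. Given the chains, each eligible pair of beads is crosslinked independently, with vector $u$ with probability $p\phi(u)$.

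Let $T$ be the following random tree. Start with one chain and a uniformly chosen root bead $o$ on it. Give each bead a Poisson number, of mean $\mu^2/m$, of crosslinks to new chains, each attached at a uniformly chosen bead. Then iterate. The tree is infinite with probability $q$. In its *free configuration*, $x_o$ is uniform and the edge vectors are independent with density $\phi$. The same law results if the construction of positions is started from any other bead.

Removing an edge splits $T$ into two *branches*. The *backbone* consists of the edges whose two branches are both infinite, together with their beads. A *junction* is a bead with at least three backbone edges. A *strand* is a backbone path between consecutive junctions.

Appendices A and B establish five properties.

**(P1)** $\mathbb P\le C\,\mathbb P_0$.

**(P2)** The empirical law of the neighbourhood of a bead in $(G,X)$, of any fixed graph radius, converges in probability to that of $o$ in the free configuration of $T$. Also, $N^{-1}\big(\sum_e|u_e|^4+\sum_a\deg(a)^2\big)$ has bounded mean.

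**(P3)** Almost surely, every infinite branch of $T$ carries a square-summable unit flow from its first bead to infinity, of magnitude at most one on each edge. Every strand is finite.

**(P4)** The convergence in (P2) persists when the core is marked in $G$ and the backbone is marked in $T$.

**(P5)** For $\mu^2>1$, the largest component of $G$ has $(q+o(1))Nm$ beads, in probability. For each $\delta>0$ there is $\delta'>0$ such that, with probability tending to one, deleting any $\delta'N$ edges leaves a component of at least $(q-\delta)Nm$ beads.

## III. Order parameter within a topological sector

### A. Definition

Each sector contains all translates of its configurations, so the overall translation must be fixed before thermal averages are taken. Using distance in the periodic cube, define

$$\Delta(X,Y)=\min_c\frac1{Nm}\sum_{a\in H}|y_a+c-x_a|^2.\tag{3.1}$$

Choose a minimiser $c$ as a measurable function of the two core configurations. We write $\langle\cdots\rangle$ for the thermal average of the translated configuration $Y+c$ at fixed $(G,X)$, and $[\cdots]$ for the average over $(G,X)$.

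For nonzero wave vectors $k^1,\dots,k^g$ of the cube, the order parameter of [1] is

$$\Omega_N=\Big[\frac1{Nm}\sum_a\prod_{\alpha=1}^g\langle e^{ik^\alpha\cdot y_a}\rangle\Big].\tag{3.2}$$

### B. Statement of results

**Result 1 (rigidity).** *Let $(G,X)$ and $(G,Y)$ each have the law (2.1). Suppose they are coupled in any way that gives them the same winding vectors and linking numbers. Then $\Delta(X,Y)\to0$ in probability.*

Let $a^*$ be the core bead nearest to $a$ along the graph, and set $\xi_a^2=\mathrm{dist}(a,a^*)/m$. On free trees set $\xi_a=\infty$.

**Result 2 (order parameter).** *For every $k\neq0$,*

$$\Big[\frac1{Nm}\sum_a\Big|\langle e^{ik\cdot y_a}\rangle-e^{ik\cdot x_{a^*}}e^{-k^2\xi_a^2/2}\Big|\Big]\to0.\tag{3.3}$$

*Moreover, with $z=\frac12\sum_\alpha|k^\alpha|^2$ and $\gamma=\mu^2q$,*

$$\Omega_N\to\delta_{\sum_\alpha k^\alpha,0}\,F_m(z),\qquad F_m(z)=\frac{q-I_m(z)-\gamma e^{-\gamma}\mathcal D_m(z)}{1-\mu^2e^{-\gamma}e^{-z/m}\mathcal D_m(z)},\tag{3.4}$$

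*where*

$$\mathcal D_m(z)=\frac1{m^2}\sum_{s,s'=1}^m e^{-z|s-s'|/m},\qquad I_m(z)=\frac2m\sum_{y=1}^{m-1}\big(e^{-\gamma y/m}-e^{-\gamma}\big)\big(1-e^{-zy/m}\big).$$

Thus the gaussian form of the monomer density hypothesised in [1] holds here as a theorem, with different localisation lengths.

For $\mu^2\le1$ the core has $o(N)$ beads by (P4), and Result 1 is immediate. In Secs. IV and V we assume $\mu^2>1$.

## IV. Linking numbers as probes of the configuration

### A. Transverse waves

Let $\beta=V^{-1}dx\,\phi(u)\,du$ be the law of one free edge, and let $\|\cdot\|$ be the norm of $L^2(\beta)$. The integral of a plane wave of polarisation $\mathbf n$ along an edge is

$$f_{k,\mathbf n}(x,u)=(\mathbf n\cdot u)\int_0^1e^{ik\cdot(x+tu)}\,dt.\tag{4.1}$$

It changes sign when the edge is reversed.

By a *wave* we mean a member of the following countable family. For each $k\ne0$ take two real orthonormal polarisations perpendicular to $k$, and for $k=0$ take the three axes. Let $\mathcal H$ be the closed span of the waves. For a wave, $\mathbf n\cdot u$ is centred and independent of $k\cdot u$. Hence

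$$\int h(x,u)\phi(u)\,du=0\qquad\text{for all }h\in\mathcal H.\tag{4.2}$$

For a function $\psi$ on beads, write $\nabla\psi_e=\psi_{e^+}-\psi_{e^-}$. A longitudinal polarisation gives a gradient, since $f_{k,k}(X_e)=-i\nabla(e^{ik\cdot x})_e$. For a function $v$ on edges, put $\|v\|_N^2=(Nm)^{-1}\sum_e|v_e|^2$.

The aim of this section is the following statement about the pair $X,Y$ of Result 1.

**Transfer property.** *Fix a wave $f$ and $\delta>0$. There is a bounded set $\mathcal K$, in the span of finitely many waves, with the following property. For all large $N$, with probability at least $1-\delta$, there exist $f'\in\mathcal K$ and $\psi$ such that*

$$f(X_e)-f'(Y_e)=\nabla\psi_e+\eta_e,\qquad\|\eta\|_N\le\delta,\tag{4.3}$$

*outside an exceptional set of at most $\sqrt N$ edges. For $k=0$ one may take $f'=f$.*

For $k=0$, the equality of winding vectors says that $f(X)-f(Y)$ sums to zero around every cycle. It is therefore a gradient. It remains to treat $f=f_{k,\mathbf n}$ with $k\ne0$.

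### B. Test loops

Let $\Gamma$ be a closed polygon and $\Sigma$ the cone over its first vertex. Let $\sigma_\Gamma(x,u)$ be the signed number of crossings of $\Sigma$ by the segment $(x,u)$.

A crossing at $y\in\Sigma$ has $x=y-tu$ with $t\in[0,1]$. The signed volume element of this parametrisation is $u\cdot d\mathbf A\,dt$. The Fourier series of $\sigma_\Gamma$ in $x$ is therefore

$$\sigma_\Gamma=\frac1V\sum_{k'}f_{k',\mathbf s_\Gamma(k')},\qquad\mathbf s_\Gamma(k')=\int_\Sigma e^{-ik'\cdot y}\,d\mathbf A(y).\tag{4.4}$$

Let $\sigma^\kappa_\Gamma$ be its truncation to $|k'|\le\kappa$.

Fix $\ell\ge3$. A *test loop* is a cycle of zero winding that visits $\ell$ distinct chains, each once. The configurations $X$ and $Y$ have the same test loops. Their mean number is bounded in $N$ but grows exponentially with $\ell$.

Appendix C uses this growth to construct coefficients $\alpha_{\mathcal C}$, depending only on $X(\mathcal C)$, such that

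$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\ \mathbb E\Big\|f-\sum_{\mathcal C}\alpha_{\mathcal C}\,\sigma_{X(\mathcal C)}\Big\|^2=0.\tag{4.5}$$

For each $\ell$, the sum $\sum_{\mathcal C}|\alpha_{\mathcal C}|^2$ has bounded mean.

Call an edge exceptional if it touches a chain of a test loop. The number of exceptional edges has bounded mean. On the other edges write

$$\begin{aligned}
f(X_e)-\sum_{\mathcal C}\alpha_{\mathcal C}\sigma^\kappa_{Y(\mathcal C)}(Y_e)
={}&\Big(f-\sum_{\mathcal C}\alpha_{\mathcal C}\sigma^\kappa_{X(\mathcal C)}\Big)(X_e)\\
&+\sum_{\mathcal C}\alpha_{\mathcal C}\big(\sigma^\kappa_{X(\mathcal C)}-\sigma_{X(\mathcal C)}\big)(X_e)\\
&+\sum_{\mathcal C}\alpha_{\mathcal C}\big(\sigma_{Y(\mathcal C)}-\sigma^\kappa_{Y(\mathcal C)}\big)(Y_e)\\
&+\sum_{\mathcal C}\alpha_{\mathcal C}\big(\sigma_{X(\mathcal C)}(X_e)-\sigma_{Y(\mathcal C)}(Y_e)\big).
\end{aligned}\tag{4.6}$$

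*The last term is a gradient.* Its sum around any cycle of non-exceptional edges is a combination of differences of linking numbers, and these vanish.

*The first term is small.* Take $\kappa\ge|k|$. The function in brackets lies in a fixed finite-dimensional space. By (P2), the empirical Gram matrix of this space converges. So, with probability tending to one, $\|h(X)\|_N\le C\|h\|$ throughout the space, with $C$ independent of $\kappa$. Truncation is an orthogonal projection that fixes $f$. Hence (4.5) makes this term small in probability for large $\ell$, whatever the value of $\kappa$.

*The middle terms are small.* Under $\mathbb P_0$, edges that do not touch the chains of $\mathcal C$ are independent of $\mathcal C$, and each has law $\beta$. By (P1), with $\|\cdot\|_N$ restricted to non-exceptional edges,

$$\mathbb E\sum_{\mathcal C}\big\|(\sigma_{X(\mathcal C)}-\sigma^\kappa_{X(\mathcal C)})(X)\big\|_N^2\le C\int\|\sigma_\Gamma-\sigma_\Gamma^\kappa\|^2\,\nu_\ell(d\Gamma).$$

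Here $\nu_\ell$ is the limiting intensity of test loops, given in App. C. At fixed $\ell$ the right side tends to zero as $\kappa\to\infty$, by dominated convergence. The same bound holds for $Y$. The Cauchy–Schwarz inequality then controls both middle terms.

Choose $\ell$ first and then $\kappa$. Take $f'$ to be the transverse part of $\sum_{\mathcal C}\alpha_{\mathcal C}\sigma^\kappa_{Y(\mathcal C)}$, and absorb the longitudinal part into $\nabla\psi$. The coefficients of $f'$ are bounded in probability. This proves the transfer property.

## V. Rigidity of the core

### A. Passage to the tree

Suppose Result 1 fails. Then, for some $\delta_0>0$, we have $\Delta>\delta_0$ with probability greater than $\delta_0$ along a subsequence.

Apply the transfer property to every wave, each with a sequence of tolerances tending to zero. Choose all these tolerances to have sum less than $\delta_0/4$. A diagonal selection gives a *non-random* sequence $(G_N,X_N,Y_N)$ with $\Delta>\delta_0$, along which:

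- (P2) and (P5) hold for both configurations, and the moments in (P2) are bounded;
- each of the countably many relations (4.3) holds for all large $N$.

By compactness of the sets $\mathcal K$, we may take each $f'$ independent of $N$, at a cost $o(1)$ in $\|\eta\|_N$. By tightness, we may assume that the joint empirical law of neighbourhoods converges.

The limit is a random rooted tree $(T,X,Y)$. Given $T$, each of $X$ and $Y$ is a free configuration, but their coupling is unknown. (We order the neighbours of each bead at random, so that the edges of $T$ have names.) For the rest of this section, probabilities refer to this limit.

By (4.2), for $h\in\mathcal H$ the variables $h(X_e)$ are orthogonal given $T$. For any square-summable edge function $j$ we can therefore define

$$J^X_j(h)=\sum_ej_e\,h(X_e),\qquad\mathbb E\big(|J_j^X(h)|^2\mid T\big)=\|h\|^2\sum_ej_e^2,\tag{5.1}$$

and likewise $J^Y_j$. A *circulation* is a square-summable edge function with zero divergence at every bead. Let $P$ be the orthogonal projection onto circulations.

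To remove the gradient from (4.3), introduce on either $G_N$ or $T$ the finite-range operator

$$K=1-\tfrac12\nabla\,\mathrm{deg}^{-1}\,\nabla^*.\tag{5.2}$$

Since $\sum_e|\nabla\psi_e|^2\le2\sum_a\deg(a)|\psi_a|^2$, we have $0\le K\le1$. On $T$, the spectral theorem gives $K^n\to P$ strongly. Appendix D deduces from (4.3) and (P5) that

$$\limsup_{n\to\infty}\limsup_{N\to\infty}\big\|K^n\big(f(X)-f'(Y)\big)\big\|_N\le\delta.\tag{5.3}$$

At fixed $n$, the squared norm is the average of a non-negative continuous function of neighbourhoods, so Fatou's lemma transfers the bound to $T$. Let $n\to\infty$ using (5.1), and write $1_e$ for the indicator of $e$. We obtain

$$\tfrac12\,\mathbb E\sum_{e\ni o}\big|J^X_{P1_e}(f)-J^Y_{P1_e}(f')\big|^2\le\delta^2.\tag{5.4}$$

By (P3), every backbone edge carries a circulation, so $P1_e\ne0$ for such an edge. It follows from (5.1) that $\mathbb E\sum_{e\ni o}|J^Y_{P1_e}(h)|^2$ is a positive constant times $\|h\|^2$. As $\delta\to0$, the functions $f'$ in (5.4) therefore form a Cauchy sequence in $\mathcal H$. Call its limit $\tilde f$.

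With $\tilde f$ in place of $f'$, the left side of (5.4) vanishes. In a local limit of uniformly rooted finite graphs, a property that holds almost surely at the root holds almost surely at every bead ([14], Lemma 2.3). The vectors $P1_e$ span a dense subspace of the circulations. Hence, for almost every $T$ and every circulation $j$ on it,

$$J^X_j(f)=J^Y_j(\tilde f)\quad\text{almost surely, for all waves }f.\tag{5.5}$$

The function $\tilde f$ does not depend on $T$, and $\tilde f=f$ when $k=0$.

### B. Reconstruction of strands

Fix an infinite $T$. Appendix E shows that, for square-summable $j$, the numbers $J^X_j(f)$ determine the measure

$$\Lambda_j^X=\sum_ej_e^2\times(\text{arclength on the segment }X_e).\tag{5.6}$$

Almost surely no two segments are parallel and no two beads coincide. So $\Lambda^X_j$ determines the collection of segments with $j_e\neq0$, together with their weights $j_e^2$.

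Let $S$ be a strand. At each end choose an infinite branch leading away from $S$. Prolong $S$ by the first strand of each chosen branch, and put unit flow on the resulting path. Feed the path at its initial junction through two further infinite branches, each carrying $1/2$. Drain it at its final junction through two branches carrying $1/3$ and $2/3$. By (P3), this extends to a circulation $j$ supported on $S$ and the two chosen branches.

The segments of weight one in $\Lambda_j^X$ form the image of the path. Its final end is the one that meets a segment of weight $4/9$. Counting segments along the path identifies $X_S$, the configuration of $S$. By (5.5), $X_S$ is thus a function of $Y$ on $S$ and the two chosen branches.

Both ends of $S$ are junctions, so we can repeat the construction with two other branches. Given $Y_S$, the configurations of $Y$ on the two pairs of branches are independent. A variable determined by each of two conditionally independent sets of data is conditionally constant. Therefore

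$$X_S\text{ is a function of }Y_S\text{ alone, given }T.\tag{5.7}$$

### C. Identification of the translation

For a wave $f$ and an oriented strand $S$, set

$$Z_S=\sum_{e\in S}\big(f(X_e)-\tilde f(Y_e)\big).$$

For $e\notin S$, Eq. (4.2) gives $\mathbb E(\tilde f(Y_e)\mid T,Y_S)=0$. Together with (5.7) and the orthogonality behind (5.1), this shows that the $Z_S$ of different strands are orthogonal.

A circulation is constant along each strand and vanishes off the backbone. Equation (5.5) therefore reads $\sum_Sj_SZ_S=0$. Every strand carries some circulation, so orthogonality gives

$$Z_S=0\quad\text{for every strand and every wave.}\tag{5.8}$$

Take $k=0$ in (5.8). Each strand then has the same end-to-end vector in $X$ and $Y$. The backbone is connected, so $x_a-y_a$ has a common value $c$ at all junctions.

Choose two strands $S,S'$ with no bead in common. By (5.7), $c$ is a function of $Y_S$ and also a function of $Y_{S'}$. Since $\bar\phi>0$, the joint law of $Y_S$ and $Y_{S'}$ is equivalent to the product of their laws. Hence $c$ is constant given $T$.

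With positive probability, $T$ has a strand consisting of one edge $e$. For such a tree, $X_e=Y_e+c$, and $Y_e$ has law $\beta$. Equation (5.8) then gives

$$\tilde f(x,u)=f(x+c,u)\qquad\beta\text{-almost everywhere, for every wave.}$$

Because $\tilde f$ does not depend on $T$, this holds with a single non-random vector $c_0$.

Now take any strand of any tree. By (5.8), all waves have the same integrals along $X_S$ and $Y_S+c_0$. Apply App. E with $j$ the indicator of $S$. The two polygons have the same arclength measure, so they have the same beads, possibly in reverse order. Their equal and nonzero end-to-end vectors exclude reversal. Thus $X=Y+c_0$ on the whole backbone.

Finally, return to the finite graphs. A core bead whose ball of radius $R$ is a tree is the origin of two edge-disjoint paths of length $R$. Consequently

$$\limsup_N\Delta(X_N,Y_N)\le\mathbb E\big(|y_o+c_0-x_o|^2;\ o\text{ is the origin of two such paths}\big).$$

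As $R\to\infty$, the event decreases to the event that $o$ lies on the backbone, so the right side tends to zero. This contradicts $\Delta>\delta_0$ and proves Result 1.

## VI. Characteristics of the entangled amorphous solid state

### A. Freedom of the dangling trees

We first show that *two embeddings which agree on the core lie in the same sector*. Rebuild $G$ from $H$ one bead at a time, each new bead having at most one edge. At each step, consider the allowed placements of the new bead.

If it has no edge, they form the complement of finitely many points and segments, which is connected.

If it has one edge, an allowed vector $u$ remains allowed when shrunk to $tu$, with $0<t\le1$. All sufficiently short vectors are allowed, apart from finitely many directions. The allowed set is again connected.

Forgetting the new bead is therefore a continuous open surjection with connected fibres. Such a map has connected domain whenever its image is connected. Induction proves the claim.

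Now let $\mathsf t$ be a free tree, or the set of non-core beads hanging from one core bead, and suppose $|\mathsf t|\le R$. Condition on $G$, on $X$, and on $Y$ outside $\mathsf t$. By the claim, the sector places no restriction on $\mathsf t$. The part of $U$ that depends on $\mathsf t$ is

$$\frac wm\sum_{a\in\mathsf t}\Phi(y_a)+O(R^2/N),\qquad\Phi(y)=\frac V{Nm}\sum_{a'\notin\mathsf t}\bar\phi(y-y_{a'}).$$

By (P2) and the smoothness of $\bar\phi$, we have $\Phi\to1$ in probability, uniformly in $y$ and $\mathsf t$. The conditional law of $\mathsf t$ thus approaches the free gaussian law in total variation. For $a\in\mathsf t$, the conditional mean of $e^{ik\cdot(y_a+c)}$ is

$$e^{ik\cdot(y_{a^*}+c)}\,e^{-k^2\xi_a^2/2}+o(1).$$

Here we used the fact that the translation $c$ of (3.1) depends only on the cores.

Each core bead serves as $a^*$ for at most $R$ such beads. Result 1 therefore lets us replace $y_{a^*}+c$ by $x_{a^*}$ on average. It also covers the core beads themselves. By (P4), the fraction of beads in sets $\mathsf t$ larger than $R$ vanishes as $N\to\infty$ and then $R\to\infty$. This proves (3.3).

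On $T$, the position $x_{o^*}$ is uniform and independent of the tree. Equations (3.2) and (3.3), with (P4), now give the limit in (3.4), with

$$F_m(z)=\mathbb E\big(e^{-zD/m};\,D<\infty\big),\tag{6.1}$$

where $D$ is the graph distance from $o$ to the backbone.

### B. Distribution of localisation lengths

For $\mu^2\le1$, both (6.1) and (3.4) vanish. Let $\mu^2>1$, and call a crosslink on the root chain *live* if it leads to an infinite branch. The numbers of live crosslinks on the $m$ beads are independent and Poisson, with mean $\gamma/m$. If there are none, $D=\infty$.

Otherwise, let $d$ be the distance from $o$ to the interval spanned by the beads with live crosslinks. For $i\ge1$, the event $d\ge i$ means that all these beads lie at least $i$ steps to one side of $o$. It has probability

$$\frac2m\sum_{y=i}^{m-1}\big(e^{-\gamma y/m}-e^{-\gamma}\big).$$

Summation by parts gives $\mathbb E(e^{-zd/m};\text{at least one live crosslink})=q-I_m(z)$.

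There is exactly one live crosslink with probability $\gamma e^{-\gamma}$, and its bead is then uniform. In that case $D=d+1+D'$, where $D'$ is an independent copy of $D$ conditioned to be finite. If there are two or more, $D=d$. Hence

$$F_m=\big(q-I_m-\gamma e^{-\gamma}\mathcal D_m\big)+\gamma e^{-\gamma}e^{-z/m}\mathcal D_m\,\frac{F_m}q.\tag{6.2}$$

Solving for $F_m$ completes the proof of Result 2.

For the continuous chains of [1], let $m\to\infty$. Then $\mathcal D_m$ tends to the Debye function $\mathcal D(z)=2(e^{-z}-1+z)/z^2$, and

$$\boxed{\,F(z)=q-\frac{2\int_0^1\big(e^{-\gamma y}-e^{-\gamma}\big)\big(1-e^{-zy}\big)\,dy}{1-\mu^2(1-q)\,\mathcal D(z)}\,}\tag{6.3}$$

for every $\mu^2>1$. The function $F/q$ is the Laplace transform of the distribution of $\xi^2$ in the gel.

The fraction of monomers with zero localisation length is $F(\infty)=2-q-2/\mu^2$. This is the architectural quantity whose square is Langley's trapping factor [11]. Here it appears as a thermal observable.

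The mean squared localisation length in the gel is

$$\overline{\xi^2}=\frac{2\int_0^1y\,\big(e^{-\gamma y}-e^{-\gamma}\big)\,dy}{q\,\big(1-\mu^2(1-q)\big)}.\tag{6.4}$$

It behaves as $1/\epsilon$ near the transition, and as $2/\mu^4$ at high crosslink density.

### C. The critical regime

Let $\mu^2=1+\epsilon/3$ and $z=O(\epsilon)$. Then

$$\mu^2e^{-\gamma}=1-\frac\epsilon3+O(\epsilon^2),\qquad e^{-z/m}\mathcal D_m=1-\frac{\chi_mz}3+O(z^2),\qquad\chi_m=1+\frac3m-\frac1{m^2}.$$

The numerator of (3.4) is the contribution of two or more live crosslinks, an event of probability $q(1-\mu^2e^{-\gamma})$. Since $d<m$, the numerator equals this probability times $1+O(z)$. Therefore

$$\frac{F_m(z)}q=\frac{\epsilon}{\epsilon+\chi_mz}\,\big(1+O(\epsilon)\big).\tag{6.5}$$

By the continuity theorem for Laplace transforms, $\epsilon\xi^2/\chi_m$ converges in law to a unit exponential variable. The chain length enters only through the scale factor $\chi_m$, which tends to one as $m\to\infty$.

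Put $\theta=2\chi_m/\epsilon\xi^2$. Its density, and the scaled order parameter defined as in [1], are

$$\boxed{\,\pi_{\rm top}(\theta)=\frac2{\theta^2}\,e^{-2/\theta},\qquad\omega_{\rm top}(k)=\int_0^\infty\pi_{\rm top}(\theta)\,e^{-k^2/2\theta}\,d\theta=\frac1{1+k^2/4}.\,}\tag{6.6}$$

### D. Comparison with annealed topology

The function $\pi_{\rm top}$ solves (1.2) with the convolution term removed. The table compares the two theories for long chains. The annealed entries follow from the results of [1].

| Quantity | Topology annealed | Topology quenched |
|---|---|---|
| Gel fraction | Eq. (1.1) | Eq. (1.1) |
| $\pi(\theta)$, small $\theta$ | $4.554\,\theta^{-2}e^{-2/\theta}$ | $2\,\theta^{-2}e^{-2/\theta}$ |
| $\pi(\theta)$, large $\theta$ | exponential decay | $2\,\theta^{-2}$ |
| $\omega(k)$, large $k$ | exponential decay | $4/k^2$ |
| $\epsilon\,\overline{\xi^2}$ as $\epsilon\to0$ | $1.76$ | $1$ |

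The threshold and the exponents of $q$ and $\xi$ survive the quenching of topology. The scaling functions do not.

## VII. Concluding remarks

We have determined the order parameter of the dense Deam–Edwards network with all topological constraints quenched, at every crosslink density. The core is frozen up to a translation, the dangling trees are free, and the localisation lengths follow from the architecture alone.

The proof of rigidity used only winding and linking numbers, and these depend only on the core. Result 2 therefore also holds if only these numbers are quenched. In the dense limit, Edwards' replacement of the full topology by Gauss invariants [10] is exact for the order parameter.

The order of limits matters. We have taken the density to infinity first, at any fixed volume and chain length, and only afterwards $m\to\infty$ or $\epsilon\to0$. The answer does not depend on the volume, but we have obtained no rate of convergence. We make no claim about the thermodynamic limit at fixed density, where a nonzero tube diameter is expected. In particular, our results do not conflict with simulations of short chains that support (1.2) [15]. They also describe full equilibrium, which dangling trees may approach very slowly [12]. The crossover between (1.2) and (6.6) at finite density remains open.

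## Appendix A: Comparison with the ideal law

The Fourier coefficients of $\bar\phi$ are positive, so

$$W=\frac V{2Nm^2}\sum_{a,a'}\Big(\bar\phi(x_a-x_{a'})-\frac1V\Big)\ge0.$$

Under $\mathbb P_0$, only pairs on the same chain contribute to the mean of $W$, which is therefore bounded.

The density $d\mathbb P/d\mathbb P_0$ is proportional to $e^{-U}\prod(1-p\bar\phi)^{-1}$, where the product runs over eligible pairs that are not crosslinked. Since $\ln(1-p\bar\phi)=-p\bar\phi+O(N^{-2})$,

$$\frac{d\mathbb P}{d\mathbb P_0}\propto e^{-\Xi+O(1)},\qquad\Xi=(w-\mu^2)W+\sum_{\rm crosslinks}p\,\bar\phi(u_e),$$

with a uniform error term. We have $\Xi\ge0$ and $\mathbb E_0\Xi\le C$. The first inequality bounds the numerator from above. The second, with Jensen's inequality, bounds the normalisation from below. This proves (P1).

## Appendix B: Local and global structure of the network

By (P1), it suffices to work under $\mathbb P_0$.

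*Proof of (P2).* Explore the graph from two uniformly chosen beads, revealing each chain when it is reached. An explored bead is linked to a given bead of a new chain, with vector in $du$, with probability $(p/V)\phi(u)\,du$. This does not depend on the position of the explored bead or on the bond vectors of the new chain.

In a bounded exploration, conditioning on absent crosslinks changes these probabilities by factors $1+O(1/N)$. The probability of closing a cycle, or of joining the two explorations, is $O(1/N)$. Since $Nmp/V=\mu^2/m$, the two neighbourhoods converge to independent copies of the neighbourhood in $T$. Chebyshev's inequality gives convergence of the empirical law. The moment bounds hold because edge vectors are gaussian and crosslink probabilities are at most $C/N$.

*Proof of (P3).* The chains of $T$ form a Galton–Watson tree of mean $\mu^2$. A Galton–Watson tree of mean greater than one is almost surely transient when infinite [16]. Its unit current flow is square-summable and directed away from the root. Routing this flow along chains of $m$ beads preserves square-summability.

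Every infinite branch of $T$ contains the entire infinite progeny of some chain, so it is transient. Its own unit current flow has the required properties. An infinite strand would give a branch consisting of one ray with finite decorations, which is recurrent.

*Proof of (P4).* In a tree-like ball, call a direction from a bead *$R$-deep* if a path of length $R$ starts in that direction. Core beads with tree-like balls have two $R$-deep directions. In the limit, the core is therefore contained in the backbone.

For the converse, call a non-core bead with three $R$-deep directions a *false junction*. Root each tree of the forest $G\setminus H$ at its bead adjacent to $H$, or arbitrarily if there is none. A false junction has two children of height at least $R-1$. The subforest of beads of such height has at most $Nm/R$ leaves, since these leaves head disjoint subtrees of at least $R$ beads. So there are at most $Nm/R$ false junctions.

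Suppose a non-core bead sees, in two different directions and within distance $R_0$, beads with three $R$-deep directions. One of the two directions leads away from $H$, so the bead is within $R_0$ of a false junction. By (P2), the fraction of such beads vanishes as $N\to\infty$ and then $R\to\infty$. Strands are finite, so letting $R_0\to\infty$ accounts for the whole backbone.

*Proof of (P5).* We use the following special case of the giant-component and stability theorems of Bollobás, Janson and Riordan ([17], Theorems 3.1 and 3.9).

Give $N$ vertices independent, identically distributed types in a compact metric space. Join each pair independently with probability $\kappa_N/N$, where $\kappa_N$ converges uniformly to a positive continuous kernel. Let $q$ be the survival probability of the associated branching process. Then the largest component has $(q+o(1))N$ vertices in probability. Moreover, for each $\delta>0$ there is $\delta'>0$ such that, with probability tending to one, deleting any $\delta'N$ vertices leaves a component of at least $(q-\delta)N$ vertices.

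Take the chains as vertices and their bead positions as types. The kernel is $\mu^2Vm^{-2}\sum_{a,a'}\bar\phi(x_a-x_{a'})$. Its average over either type is $\mu^2$, so the survival probability is given by (1.1). Any edge of $G$ can be removed by deleting one chain. This proves (P5).

## Appendix C: Synthesis of a wave from test loops

Specify a possible test loop by its chains and its entry and exit beads. Fix its starting point and orientation by the chain labels. There are $(1+O(1/N))N^\ell m^{2\ell}/2\ell$ specifications.

A specification with $L$ edges, where $\ell\le L\le m\ell$, occurs with zero winding with $\mathbb P_0$-probability $(p/V)^\ell\,V(2\pi L/m)^{-3/2}$. Its polygon is then a uniformly translated closed gaussian $L$-gon.

The intensity of test loops is thus $(1+O(1/N))\nu_\ell$, where $\nu_\ell$ is a mixture of such polygon laws with total mass

$$n_\ell\ge\frac{V\mu^{2\ell}}{2\ell\,(2\pi\ell)^{3/2}}.\tag{C1}$$

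Write $\mathbb E_\ell$ for the average with respect to $\nu_\ell/n_\ell$. The matrix $\mathbb E_\ell\,\mathbf s_\Gamma(k)\mathbf s_\Gamma(k)^\dagger$ commutes with all rotations and reflections that fix $k$. It therefore acts on transverse vectors as multiplication by a scalar $s_\ell$.

To bound $s_\ell$ from below, take a real transverse unit vector $\mathbf n'$, and let $h_e$ be the average of $e^{-ik\cdot y}$ along edge $e$. Stokes' theorem gives

$$-i(k\times\mathbf n')\cdot\mathbf s_\Gamma(k)=\sum_e(\mathbf n'\cdot u_e)\,h_e.$$

Given $L$, the variables $\mathbf n'\cdot u_e$ are independent of the $h_e$ and have covariance $(\delta_{ee'}-1/L)/m$. With $\bar h=L^{-1}\sum_eh_e$, we obtain

$$k^2s_\ell=\frac1m\,\mathbb E_\ell\sum_e|h_e-\bar h|^2\ge\frac1{2m}\,\mathbb E_\ell|h_1-h_2|^2.\tag{C2}$$

The mean of $|h_1-h_2|^2$ is positive for each $L\ge3$. It has a positive limit as $L\to\infty$, because $u_1$ and $u_2$ become independent. Hence $\inf_\ell s_\ell>0$.

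Define

$$\alpha_\Gamma=\frac{V\,\mathbf s_\Gamma(k)^\dagger\mathbf n}{n_\ell\,s_\ell},\qquad\alpha_{\mathcal C}=\alpha_{X(\mathcal C)}.$$

Insert (4.4) into $\int\alpha_\Gamma\sigma_\Gamma\,d\nu_\ell$. The average over translations removes every term with $k'\ne k$, leaving

$$\int\alpha_\Gamma\,\sigma_\Gamma\,d\nu_\ell=f_{k,\mathbf n}.\tag{C3}$$

Let $|\Gamma|$ be the length of the polygon. Then $|\mathbf s_\Gamma|\le|\Gamma|^2$. Also $|\sigma_\Gamma(x,u)|\le CL(1+|u|+|\Gamma|)^3$, since a segment crosses each periodic image of each triangle of the cone at most once.

Now expand the square in (4.5) under $\mathbb P_0$. Loops on disjoint sets of chains are independent. Two distinct loops that share a chain use more crosslinks than chains, so such pairs contribute $O(1/N)$; here we use the bounds just given and the gaussian tails of the edge vectors. By (C3), only the diagonal terms survive:

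$$\lim_N\mathbb E_0\Big\|f-\sum_{\mathcal C}\alpha_{\mathcal C}\sigma_{X(\mathcal C)}\Big\|^2=\int|\alpha_\Gamma|^2\|\sigma_\Gamma\|^2\,d\nu_\ell\le\frac{C\ell^{12}}{n_\ell s_\ell^2},$$

with $C$ independent of $\ell$. Since $\mu^2>1$, Eqs. (C1) and (C2) show that this tends to zero as $\ell\to\infty$. Property (P1) now gives (4.5). The bound on $\mathbf s_\Gamma$ also gives the bounded mean of $\sum_{\mathcal C}|\alpha_{\mathcal C}|^2$.

## Appendix D: Removal of gradients

We work along the non-random sequence of Sec. V A, with $v=f(X)-f'(Y)$. Since $|v_e|\le C(|u_e^X|+|u_e^Y|)$, we have $\sum_e|v_e|^4\le CN$. By (4.3), the sums of $|\nabla\psi_e|$ and of $|\nabla\psi_e|^2$ over non-exceptional edges are at most $CN$.

We first show that, after adding a constant to $\psi$ on each component of $G$,

$$\lim_{t\to\infty}\limsup_N\frac1N\,\#\{a:|\psi_a|>t\}=0.\tag{D1}$$

Real and imaginary parts can be treated separately, so suppose $\psi$ is real.

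On the giant component, give $\psi$ median zero. Let $E_s$ be the set of non-exceptional edges joining two of the sets $\{\psi>s\}$, $\{|\psi|\le s\}$ and $\{\psi<-s\}$. Then $\int_0^t|E_s|\,ds\le CN$, so $|E_s|\le CN/t$ for some $s\in(0,t)$.

Delete $E_s$ and the exceptional edges. For large $t$, (P5) leaves a connected set containing all but an arbitrarily small fraction of the giant component. This set lies within one of the three sets. By the choice of median, it lies in $\{|\psi|\le s\}$.

By (P2) and (P5), all but an arbitrarily small fraction of the beads outside the giant component lie in components of at most $R$ beads, for large $R$. Set $\psi=0$ at one bead of each such component. Then $|\psi|>t$ can occur only if the component contains an exceptional edge, or an edge with $|\nabla\psi|>t/R$. There are at most $\sqrt N+CNR^2/t^2$ such edges. This proves (D1).

Let $\psi^t$ be obtained by truncating the real and imaginary parts of $\psi$ to $[-t,t]$. We bound $v-\nabla\psi^t$ on three classes of edges.

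- On non-exceptional edges with neither end truncated, it equals $\eta$.
- On the other non-exceptional edges, its modulus is at most $2|v|+|\eta|$, because $|\nabla\psi^t|\le|\nabla\psi|$.
- On exceptional edges, its modulus is at most $|v|+4t$.

By (D1) and the bound on $\sum_a\deg(a)^2$, the second class is a vanishing fraction of the edges as $t\to\infty$. The fourth-moment bound on $v$ then gives

$$\limsup_{t\to\infty}\limsup_N\|v-\nabla\psi^t\|_N\le\delta.\tag{D2}$$

Put $A=\nabla\,\mathrm{deg}^{-1/2}$, omitting isolated beads, so that $K=1-AA^*/2$. In operator norm,

$$\|K^nA\|^2\le\sup_{0\le x\le2}x(1-x/2)^{2n}\le\frac1n.$$

Since $\nabla\psi^t=A\,\mathrm{deg}^{1/2}\psi^t$, it follows that

$$\|K^nv\|_N\le\|v-\nabla\psi^t\|_N+Ct/\sqrt n.$$

Let $N$, then $n$, then $t$ tend to infinity. This gives (5.3).

## Appendix E: Recovery of segments from transverse waves

Fix $T$. Let $\rho_r$ be the periodised gaussian density of variance $r^2\le1$ per component. Associate with each edge the vector field

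$$B_e^r(y)=\sqrt{4\pi}\,r\,u_e\int_0^1\rho_r(y-x_{e^-}-tu_e)\,dt.$$

The square of a two-dimensional gaussian density of variance $r^2$ integrates to $1/4\pi r^2$. Hence, as $r\to0$, the measure $|B_e^r|^2dy$ converges weakly to arclength on $X_e$. For non-parallel segments, $\int|B_e^r||B_{e'}^r|\,dy=O(r)$. So, for finitely supported $j$,

$$\Big|\sum_ej_eB_e^r\Big|^2dy\to\Lambda_j^X\quad\text{almost surely.}\tag{E1}$$

The component along $\mathbf n$ of $\int e^{ik\cdot y}B_e^r\,dy$ is $\sqrt{4\pi}\,r\,e^{-r^2k^2/2}f_{k,\mathbf n}(X_e)$. For a longitudinal unit vector, $|f_{k,\mathbf n}|\le2/|k|$. The longitudinal part of $B^r_e$ therefore has squared $L^2$ norm at most

$$Cr^2\sum_{k\neq0}k^{-2}e^{-r^2k^2}=O(r).$$

Thus (E1) also holds for the transverse parts $B^{r,\perp}_e$, in which we include $k=0$.

For a wave, $\|f_{k,\mathbf n}\|^2=m^{-1}\mathbb E\,\mathrm{sinc}^2(k\cdot u/2)\le C/(1+|k|)$. By (5.1), for any square-summable $j$,

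$$\mathbb E\int\Big|\sum_ej_eB_e^{r,\perp}\Big|^2dy\le Cr^2\sum_k\frac{e^{-r^2k^2}}{1+|k|}\sum_ej_e^2\le C\sum_ej_e^2,$$

uniformly in $r$. Apply this bound to the part of $j$ outside a large finite set. It follows that

$$\Big|\sum_ej_eB_e^{r,\perp}\Big|^2dy\to\Lambda_j^X$$

weakly, in probability. The left side is a fixed function of the numbers $J_j^X(f)$, which is what Sec. V requires.

## References

[1] P. M. Goldbart, H. E. Castillo and A. Zippelius, Adv. Phys. **45**, 393 (1996), cond-mat/9604062; see also H. E. Castillo, P. M. Goldbart and A. Zippelius, Europhys. Lett. **28**, 519 (1994).

[2] R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. A **280**, 317 (1976).

[3] W. Peng, H. E. Castillo, P. M. Goldbart and A. Zippelius, Phys. Rev. B **57**, 839 (1998).

[4] H. E. Castillo, P. M. Goldbart and A. Zippelius, cond-mat/9905326.

[5] K. Broderix, M. Weigt and A. Zippelius, Eur. Phys. J. B **29**, 441 (2002); X. Mao, P. M. Goldbart, M. Mézard and M. Weigt, cond-mat/0506194.

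[6] W. Peng and P. M. Goldbart, Phys. Rev. E **61**, 3339 (2000); H.-K. Janssen and O. Stenull, Phys. Rev. E **64**, 026119 (2001).

[7] P. M. Goldbart, S. Mukhopadhyay and A. Zippelius, Phys. Rev. B **70**, 184201 (2004); *Universal mesoscale heterogeneity and its spatial correlations in equilibrium amorphous solids*, arXiv:2412.12381; *Statistical field theory of equilibrium amorphous solids and the intrinsic heterogeneity distributions that characterize them*, arXiv:2505.14954.

[8] P. M. Goldbart and A. Zippelius, J. Phys. A **27**, 6375 (1994).

[9] S. F. Edwards, Proc. Phys. Soc. **92**, 9 (1967).

[10] S. F. Edwards, J. Phys. A **1**, 15 (1968); W. W. Graessley and D. S. Pearson, J. Chem. Phys. **66**, 3363 (1977); R. Everaers and K. Kremer, Phys. Rev. E **53**, R37 (1996).

[11] N. R. Langley, Macromolecules **1**, 348 (1968).

[12] J. G. Curro and P. Pincus, Macromolecules **16**, 559 (1983).

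[13] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

[14] D. Aldous and R. Lyons, Electron. J. Probab. **12**, 1454 (2007).

[15] S. J. Barsky and M. Plischke, Phys. Rev. E **53**, 871 (1996).

[16] R. Lyons, Ann. Probab. **18**, 931 (1990).

[17] B. Bollobás, S. Janson and O. Riordan, Random Struct. Algorithms **31**, 3 (2007), math/0504589.
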